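\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\title{\bf A direct proof of absolute continuity for SPDEs\\
with irregular fundamental solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We give a direct proof of the theorem of Sanz-Sol\'e and S\"u\ss\ on the
existence and Besov regularity of the density of $u(t,x)$, where $u$ solves an
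SPDE in the class of Conus and Dalang. The proof applies one Littlewood--Paley
estimate to a conditionally Gaussian approximation. It covers all second order
evolution operators with real constant coefficients, in particular the wave
operator in every dimension, and it enlarges the range of Besov exponents from
$s<1-\bar\gamma^{-1}$ to $s<\bar\gamma-1$. We also supply a step that is missing
from the original argument. This step has to use the operator: for an arbitrary
kernel satisfying the listed assumptions, the law of $u(t,x)$ may have an atom.

\section{Introduction}

The classical way to show that a Wiener functional has a density is Malliavin's
integration by parts \cite{malliavin}. It works well for stochastic partial
differential equations (SPDEs) with differentiable coefficients and a
nonnegative fundamental solution (see for instance \cite{nq}). For the wave
equation in dimension $d\ge4$, whose fundamental solution is not a measure, it
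was applied in \cite{ss13}, where a density is obtained for additive noise.

Fournier and Printems \cite{fp} proposed instead to freeze the coefficients
shortly before the final time, and to compare the solution with the resulting
conditionally Gaussian variable. Debussche and Romito \cite{dr} combined this
idea with a smoothing lemma in Besov spaces; see also \cite{df}, and
\cite{romito} for the simplest account that we know. Bally and Caramellino
\cite{bc} reach related conclusions by interpolation.

We work in the framework of \cite{cd,ss13}. The equation
$Lu=\sigma(u)\dot F+b(u)$, with vanishing initial data, is understood as
\begin{align}\label{eq:spde}
u(t,x)={}&\int_0^t\!\int_\Rd\Lambda(t-s,x-y)\sigma(u(s,y))\,M(ds,dy)\notag\\
&+\int_0^t\!\int_\Rd\Lambda(t-s,x-y)b(u(s,y))\,dy\,ds,
\qquad (t,x)\in[0,T]\times\Rd .
\end{align}
The Gaussian noise $F$ is white in time, its spatial covariance is a nonnegative
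tempered measure $\Gamma=\caF\mu$, and $M$ is its martingale measure. The kernel
$\Lambda$ is the fundamental solution of a second order differential operator
$L$. By this we mean an operator of order at most two, with real constant
coefficients, that is solved for its highest time derivative. After completing a
square, this says that
\begin{equation}\label{eq:L}
L=\partial_t+Q\quad\text{or}\quad L=(\partial_t+v\cdot\nabla+c)^2+Q,
\qquad Q=-\operatorname{div}(A\nabla)+w\cdot\nabla+q,
\end{equation}
with $A$ a symmetric matrix, possibly singular, $v,w\in\Rd$ and $c,q\in\R$.

In this framework, Sanz-Sol\'e and S\"u\ss\ \cite[Theorem 2.1]{ss15} state that
$u(t,x)$ has a density in $B^s_{1,\infty}$ for $s<1-\bar\gamma^{-1}$, where
$\bar\gamma>1$ is defined in \eqref{eq:gamma} below. Our purpose is to prove this
theorem directly, under the same assumptions and for all $s<\bar\gamma-1$. The
smoothing lemma, the H\"older test functions and the optimization over two
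parameters used in \cite{ss15} are all replaced by the estimate \eqref{eq:LP}.
The freezing is the idea of \cite{fp}, and the use of cancellations of high order
comes from \cite{dr}. The balance in \eqref{eq:LP} is in the spirit of \cite{bc},
and the exponent it gives is the one found for SDEs in \cite[Section 2]{romito}.

One step of \cite{ss15} has to be repaired. In the proof of Lemma 2.5 there, a
bound valid for spatially stationary integrands is applied to
$\sigma(u(s,y))-\sigma(u(t-\eps,0))$. This field is not stationary in $y$, and
its spatial increments are left out of the estimate. We freeze only the time
variable, which preserves stationarity, and then bound the conditional variance
from below in Lemma \ref{lem:variance}. This is the only place where
\eqref{eq:L} is used. Some such information is necessary: if
\cite[Theorem 2.1]{ss15} is read as a statement on arbitrary kernels $\Lambda$
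satisfying its assumptions, then it is false (Proposition \ref{prop:atom}). For
differential operators outside \eqref{eq:L}, we prove the result only when
$\Lambda\ge0$.

Section \ref{sec:main} contains the theorem and its proof. Section
\ref{sec:examples} treats the wave and heat equations and gives the
counterexample.

As for notation, $C$ is a positive constant whose value may vary, and
$f\asymp g$ means $C^{-1}g\le f\le Cg$. We write $\caS$ for the Schwartz space,
$\caS'_r$ for the rapidly decreasing distributions,
$\caF\phi(\xi)=\int e^{-i\xi\cdot x}\phi(x)dx$, and $(\scrF_t)$ for the
filtration of $M$. The Hilbert space $\caH$ is the completion of $\caS(\Rd)$ for
\[
\|\phi\|_\caH^2=\int_\Rd\!\int_\Rd\phi(y)\phi(y-x)\,dy\,\Gamma(dx)
=\int_\Rd|\caF\phi|^2d\mu .
\]

\section{The main result and its proof}\label{sec:main}

We keep the assumptions of \cite{ss15} and their labels. Put
$J(s)=\sup_\eta\int|\caF\Lambda(s)(\xi+\eta)|^2\mu(d\xi)$ and
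\[
g(t)=\int_0^t\!\!\int|\caF\Lambda(s)|^2d\mu\,ds,\quad
g_1(t)=\int_0^tJ(s)\,ds,\quad
g_2(t)=\int_0^t\sup_\eta|\caF\Lambda(s)(\eta)|^2ds .
\]
The first three assumptions serve to define the solution.
\smallskip

\noindent{\bf (A1)} Each $\Lambda(t)$ lies in $\caS'_r(\Rd)$, the function
$\caF\Lambda$ is jointly measurable, and $g_1(T)+g_2(T)<\infty$.

\noindent{\bf (A2)} If $\zeta\ge0$ is smooth, supported in the unit ball and of
integral one, and $0\le t_1\le t_2\le T$, then
$\int_{t_1}^{t_2}\Lambda(s)*\zeta\,ds\in\caS(\Rd)$ and
$\int_{t_1}^{t_2}\|\Lambda(s)*\zeta\|_{L^1}ds<\infty$.

\noindent{\bf (A3)} With
$O_h(s,\xi)=\sup_{s<r<s+h}|\caF\Lambda(r)(\xi)-\caF\Lambda(s)(\xi)|^2$,
\[
\lim_{h\downarrow0}\int_0^T\Big(\sup_\eta\int O_h(s,\xi+\eta)\mu(d\xi)
+\sup_\eta O_h(s,\eta)\Big)ds=0 .
\]

We use the following facts from the construction of the solution (see
\cite[Sections 3 and 4]{cd} and \cite[Sections 2 and 4]{ss13}). Assume (A1) and
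either (A2) or (A3), and let $\sigma,b$ be Lipschitz. Then \eqref{eq:spde} has a
unique solution. It is $L^2$-continuous, its second moments are bounded, and the
law of the field $u$ is invariant under translations in space.

Let $\Phi(s,y)$ be a kernel $\Lambda(t-s,x-y)1_{\{s<t\}}$ or a difference of two
such kernels. Let $Z$ be a field with bounded second moments and
$\E[Z(s,x)Z(s,y)]=\int e^{i\eta\cdot(x-y)}\nu_s(d\eta)$. We call $\nu_s$ its
spectral measure; its total mass is $\E[Z(s,0)^2]$. Then
\begin{align}
\E\Big[\Big(\int_{t_1}^{t_2}\!\!\int\Phi Z\,M(ds,dy)\Big)^2\Big]
&=\int_{t_1}^{t_2}\!\!\iint|\caF\Phi(s)(\xi+\eta)|^2\mu(d\xi)\nu_s(d\eta)\,ds,
\label{eq:iso1}\\
\E\Big[\Big(\int_{t_1}^{t_2}\!\!\int\Phi Z\,dy\,ds\Big)^2\Big]
&\le(t_2-t_1)\int_{t_1}^{t_2}\!\!\int|\caF\Phi(s)(\eta)|^2\nu_s(d\eta)\,ds.
\label{eq:iso2}
\end{align}
In \eqref{eq:iso1}, $Z$ is predictable, and the integral is the It\^o integral
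of $\Phi Z$ against a cylindrical Wiener process on $\caH$. The product $\Phi Z$
is the limit of $(\Phi*\zeta_n)Z$ in $L^2(\Omega\times[0,T];\caH)$, where
$\zeta_n=n^d\zeta(n\,\cdot)$.

The other three assumptions concern the density. All their constants are
positive.
\smallskip

\noindent{\bf (A4)} $\E[(u(t,0)-u(s,0))^2]\le C|t-s|^\delta$ for $s,t\in[0,T]$.

\noindent{\bf (A5)} $\inf_\R|\sigma|=\sigma_0>0$.

\noindent{\bf (A6)} $g(t)\ge C^{-1}t^\gamma$ on some interval $[0,t_0]$, and
$g_i(t)\le Ct^{\gamma_i}$ on $[0,T]$ for $i=1,2$.
\smallskip

Necessarily $\delta\le2$. Otherwise (A4) would give $u\equiv0$, and the
stochastic integral in \eqref{eq:spde} would be deterministic although its
variance is $\sigma(0)^2g(t)>0$.

\begin{theorem}\label{thm:main}
Let $L$ be as in \eqref{eq:L}, and let $\sigma$ and $b$ be Lipschitz. Assume
{\rm(A1)}, one of {\rm(A2)} and {\rm(A3)}, {\rm(A4)--(A6)}, and
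\begin{equation}\label{eq:gamma}
\bar\gamma:=\frac{\min\{\gamma_1,\gamma_2\}+\delta}{\gamma}>1 .
\end{equation}
Then for every $(t,x)\in(0,T]\times\Rd$ the variable $u(t,x)$ has a density. It
belongs to $B^s_{1,\infty}$ for $0<s<\bar\gamma-1$, and in particular for
$0<s<1-\bar\gamma^{-1}$.
\end{theorem}

Here $B^s_{1,\infty}$ consists of the $f\in L^1(\R)$ such that
$\|\Delta_h^mf\|_{L^1}\le C|h|^s$ for $|h|\le1$, where
$\Delta_hf=f(\cdot+h)-f$ and $m$ is any fixed integer larger than $s$.

We need two lemmas. The first one produces the density.

\begin{lemma}\label{lem:criterion}
Let $X$ be a real random variable and let $\theta>1$. Suppose that for every
small $r>0$ there is a variable $Y_r$ with $\E|X-Y_r|\le Cr^\theta$ which,
conditionally on some $\sigma$-field, is Gaussian with variance at least $r^2$.
Then $X$ has a density, which belongs to $B^s_{1,\infty}$ for $0<s<\theta-1$.
\end{lemma}

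\begin{proof}
Let $\kappa$ be the law of $X$, and write $\phi_j=2^j\phi(2^j\cdot)$. Take
$\psi\in\caS(\R)$ with $\caF\psi=0$ near the origin. For every $n$ we have
$\psi=\chi^{(n)}$ with $\chi\in\caS(\R)$. Hence, for a Gaussian density
$\varphi$ of variance at least $r^2$,
\[
\|\psi_j*\varphi\|_{L^1}=2^{-jn}\|\chi_j*\varphi^{(n)}\|_{L^1}
\le C_n(2^jr)^{-n}.
\]
Since $\psi_j*\kappa=\E[\psi_j(\cdot-X)]$, it follows by conditioning that
\begin{equation}\label{eq:LP}
\|\psi_j*\kappa\|_{L^1}
\le\|\psi_j'\|_{L^1}\E|X-Y_r|+\big\|\E[\psi_j(\cdot-Y_r)]\big\|_{L^1}
\le C2^jr^\theta+C_n(2^jr)^{-n}.
\end{equation}
Choose $r=2^{-j(1+s)/\theta}$. As $1+s<\theta$, for $n$ large we get
$\|\psi_j*\kappa\|_{L^1}=O(2^{-js})$.

Now fix $\rho\in\caS(\R)$ with $\caF\rho=1$ near the origin, and put
$f_j=(\rho_{j+1}-\rho_j)*\kappa$. The bound just proved, applied to
$\rho_1-\rho$ and to its $m$-th derivative, gives $\|f_j\|_{L^1}\le C2^{-js}$
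and $\|f_j^{(m)}\|_{L^1}\le C2^{j(m-s)}$. So $f=\rho*\kappa+\sum_{j\ge0}f_j$
converges in $L^1$. Its partial sums $\rho_j*\kappa$ tend weakly to $\kappa$, so
$f$ is the density of $X$. Finally, for $m>s$ and $|h|\le1$,
\[
\|\Delta_h^mf\|_{L^1}\le C|h|^m+C\sum_{j\ge0}2^{-js}\min\{1,2^j|h|\}^m
\le C|h|^s.\qedhere
\]
\end{proof}

By stationarity we may take $x=0$. For $0<\eps<\frac12\min\{t,t_0,1\}$, let
$u^\eps$ be the right-hand side of \eqref{eq:spde} at $(t,0)$ with $u(s,y)$
replaced by $u(s\wedge(t-\eps),y)$. Both integrands are then
$\scrF_{t-\eps}$-measurable. Thus, given $\scrF_{t-\eps}$, the variable $u^\eps$
is Gaussian with variance
\[
S_\eps^2=\int_0^\eps\|\Lambda(s)Z\|_\caH^2\,ds,
\qquad\text{where } Z(y)=\sigma(u(t-\eps,-y)).
\]
The second lemma says that $S_\eps$ is nearly as large as it is for the constant
coefficient $\sigma_0$.

\begin{lemma}\label{lem:variance}
Let $R_\eps=(\sigma_0g(\eps)^{1/2}-S_\eps)_+$. Under the hypotheses of Theorem
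\ref{thm:main}, $\E[R_\eps^2]\le C\eps^\delta g_1(\eps)$.
\end{lemma}

\begin{proof}
Being continuous, $\sigma$ has constant sign, so $Z(y)Z(y')\ge\sigma_0^2$. If
$L=\partial_t+Q$, then (A1) forces $A\ge0$, and $\Lambda(s)$ is a positive
multiple of a Gaussian measure. Since $\Gamma\ge0$, we have
$\|\phi Z\|_\caH\ge\sigma_0\|\phi\|_\caH$ for $\phi=\Lambda(s)*\zeta_n\ge0$.
Letting $n\to\infty$ gives $R_\eps=0$. (This positivity argument is standard;
compare \cite{nq}.)

For the second operator in \eqref{eq:L},
$\caF\Lambda(s)(\xi)=e^{-isv\cdot\xi}G_s(\xi)$, where
\[
G_s=e^{-cs}\,\frac{\sin(s\omega)}{\omega},\qquad
\omega^2=A\xi\cdot\xi+iw\cdot\xi+q,\quad \operatorname{Re}\omega\ge0 .
\]
By (A1), $A\ge0$ and $w\perp\ker A$, for otherwise $G_s$ would be unbounded
along a line. Put $a=a(\xi)=(A\xi\cdot\xi)^{1/2}$. Then
$|\omega^2-a^2|\le C(1+a)$ and $|\omega+a|\ge\max\{a,|\omega-a|\}$, so that
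$|\omega-a|\le C$. In particular $\operatorname{Im}\omega$ is bounded, and
\[
k_h:=(h^{-2}+a^2)^{-1}\asymp\min\{h,|\omega|^{-1}\}^2,\qquad 0<h\le T.
\]
On a horizontal strip, $|\sin z|^2\le C\min\{1,|z|\}^2\le
C\int_0^1|\sin(\lambda z)|^2d\lambda$. Therefore
\begin{equation}\label{eq:k}
|G_h|^2\le Ck_h,\qquad k_h\le\frac Ch\int_0^h|G_s|^2ds .
\end{equation}
We shall turn the regularity in time given by (A4) into regularity in space, and
then replace $Z$ by its value at one point.
\smallskip

\noindent{\it Step 1. For $0<h\le\tau:=T/2$,}
\begin{equation}\label{eq:noise}
\sup_\eta\int k_h(\xi+\eta)\mu(d\xi)=\int k_h\,d\mu\le Ch^\delta .
\end{equation}
The equality is a known consequence of $\Gamma\ge0$ (compare \cite{peszat}).
Indeed, for a centred Gaussian density $p$,
\[
\int\caF p(\xi+\eta)\mu(d\xi)=\int e^{-i\eta\cdot x}p(x)\Gamma(dx)
\le\int\caF p\,d\mu,
\]
and $k_h$ is the increasing limit of
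$\int_0^\infty e^{-s(h^{-2}+a^2+\lambda|\xi|^2)}ds$ as $\lambda\downarrow0$.

For the inequality, consider $u(\tau+h,0)-u(\tau,0)$. Its drift part is
\[
\int_0^\tau\!\!\int\Lambda(\tau-s,-y)\big[b(u(s+h,y))-b(u(s,y))\big]dy\,ds
+\int_0^h\!\!\int\Lambda(\tau+h-s,-y)b(u(s,y))\,dy\,ds,
\]
which has second moment at most $C(h^\delta+h^2)\le Ch^\delta$ by
\eqref{eq:iso2} and (A4). By (A4) again, the stochastic part obeys the same
bound. The spectral measure of $\sigma(u(s,\cdot))$ has mass at least
$(\E[\sigma(u(s,0))])^2\ge\sigma_0^2$ at the origin. So \eqref{eq:iso1} gives
\[
\int_0^\tau\!\!\int|f(s)|^2d\mu\,ds\le Ch^\delta,\qquad
f(s):=e^{s(c+iv\cdot\xi)}\big(\caF\Lambda(s+h)-\caF\Lambda(s)\big)(\xi).
\]
Since $f''=-\omega^2f$, we have $f(0)=2\cos(s\omega)f(s)-f(2s)$. Squaring and
integrating over $s\in[0,\tau/2]$ yields
$|G_h|^2=|f(0)|^2\le C\int_0^\tau|f(s)|^2ds$. Hence
$\int|G_h|^2d\mu\le Ch^\delta$, and \eqref{eq:noise} follows from \eqref{eq:k}.
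\smallskip

\noindent{\it Step 2. The spectral measure $\nu$ of $Z$ satisfies}
\begin{equation}\label{eq:space}
\int\min\{1,\eps a(\eta)\}^2\nu(d\eta)\le C\eps^\delta .
\end{equation}
Let $\Xi$ be a centred Gaussian vector with covariance $\eps^2A$, independent of
$M$. Then $\E|e^{i\Xi\cdot\eta}-1|^2\asymp\min\{1,\eps a(\eta)\}^2$, so the
left-hand side of \eqref{eq:space} is at most
\[
C\,\E|Z(\Xi)-Z(0)|^2\le C\,\E|u(t-\eps,\Xi)-u(t-\eps,0)|^2 .
\]
Apply \eqref{eq:iso1} and \eqref{eq:iso2} to this increment and average over
$\Xi$. By \eqref{eq:k}, the squared Fourier transform of its kernel has average
at most $C\min\{1,\eps a\}^2k_T\le Ck_\eps\le C\eps^2$. By \eqref{eq:noise}, the
two integrals thus contribute at most $C\eps^\delta$ and $C\eps^2$.
\smallskip

\noindent{\it Step 3. Conclusion.}
Bernstein's inequality \cite[Chapter 11]{boas} states that an entire function of
exponential type at most $\lambda$, bounded by $B$ on $\R$, has derivative
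bounded by $\lambda B$ on $\R$. If $\phi\in L^2(\mu)$ has norm one and compact
support, it applies to $z\mapsto\int G_s(\xi+z\eta)\phi(\xi)\mu(d\xi)$ with
$\lambda=sa(\eta)$ and $B=J(s)^{1/2}$. Comparing $z=1$ with $z=0$ and taking the
supremum over $\phi$, we get
\begin{equation}\label{eq:bernstein}
\int|G_s(\xi+\eta)-G_s(\xi)|^2\mu(d\xi)\le\min\{2,sa(\eta)\}^2J(s).
\end{equation}
For $\phi\in\caS(\Rd)$, the definition of $\nu$ gives
\[
\E\big\|\phi\,(Z-Z(y))\big\|_\caH^2
=\iint|\caF\phi(\xi+\eta)-e^{-i\eta\cdot y}\caF\phi(\xi)|^2\mu(d\xi)\nu(d\eta).
\]
Take $\phi=\Lambda(s)*\zeta_n$ and $y=sv$, integrate in $s$, and let
$n\to\infty$ by dominated convergence. The integrand becomes that of
\eqref{eq:bernstein}, so \eqref{eq:space} shows that
\[
\E\int_0^\eps\big\|\Lambda(s)(Z-Z(sv))\big\|_\caH^2\,ds
\le C\eps^\delta g_1(\eps).
\]
Since $\int_0^\eps\|\Lambda(s)Z(sv)\|_\caH^2ds\ge\sigma_0^2g(\eps)$, the lemma
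follows from the triangle inequality in $L^2([0,\eps];\caH)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The field $\sigma(u(s,y))-\sigma(u(s\wedge(t-\eps),y))$ is stationary in $y$ and
vanishes for $s\le t-\eps$. By (A4), its second moment is at most
$C\eps^\delta$. The same holds with $b$ in place of $\sigma$. So \eqref{eq:iso1}
and \eqref{eq:iso2} give
\[
\E[(u(t,0)-u^\eps)^2]\le C\eps^\delta\big(g_1(\eps)+g_2(\eps)\big)
\le C\eps^{\gamma\bar\gamma}.
\]
Let $N$ be a standard Gaussian variable independent of $M$, and set
$Y=u^\eps+R_\eps N$. Given $\scrF_{t-\eps}$, this variable is Gaussian with
variance
\[
S_\eps^2+R_\eps^2\ge\tfrac12\sigma_0^2g(\eps)\ge C^{-1}\eps^\gamma=:r^2 .
\]
By Lemma \ref{lem:variance},
$\E|u(t,0)-Y|\le C\eps^{\gamma\bar\gamma/2}\le Cr^{\bar\gamma}$. Apply Lemma
\ref{lem:criterion} with $\theta=\bar\gamma$.
\end{proof}

\begin{remark}\label{rem:positive}
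The first paragraph of the proof of Lemma \ref{lem:variance} shows that
$R_\eps=0$ for every nonnegative kernel $\Lambda$. For such kernels, Theorem
\ref{thm:main} holds without \eqref{eq:L}, and Steps 1--3 are not needed.
\end{remark}

\section{Examples and a counterexample}\label{sec:examples}

We start with the wave operator, for which $a(\xi)=|\xi|$ and
$G_s(\xi)=\sin(s|\xi|)/|\xi|$.

\begin{theorem}\label{thm:wave}
Let $L=\partial_t^2-\Delta$ in any dimension $d\ge1$, let $\sigma,b$ be
Lipschitz, and assume {\rm(A5)}. For $t>0$, the variable $u(t,x)$ has a density
in $B^s_{1,\infty}$
\begin{itemize}
\item[\rm(i)] for $0<s<(2-\beta)/(3-\beta)$, if $\mu(d\xi)=|\xi|^{\beta-d}d\xi$
with $0<\beta<2\wedge d$;
\item[\rm(ii)] for $0<s<2/3$, if $\mu$ is finite and nonzero.
\end{itemize}
\end{theorem}

The ranges stated in \cite{ss15} are $s<(2-\beta)/(5-2\beta)$ and $s<2/5$.

\begin{proof}
Conditions (A1) and (A2) are checked in \cite[Section 4]{cd}. We have
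$\int k_h\,d\mu\asymp h^\delta$, with $\delta=2-\beta$ in case (i) and
$\delta=2$ in case (ii). Neither \eqref{eq:k} nor the equality in
\eqref{eq:noise} uses (A4). They give $g(h)\asymp g_1(h)\asymp h^{1+\delta}$,
and clearly $g_2(h)\le h^3$. Since $|G_{s+h}-G_s|^2\le Ck_h\le Ch^2$, (A4)
follows from \eqref{eq:iso1} and \eqref{eq:iso2}. Thus
$\bar\gamma-1=\delta/(1+\delta)$.
\end{proof}

\begin{remark}
For the heat equation with the noise in {\rm(i)}, the exponents are
$\gamma=\gamma_1=\delta=1-\beta/2$ and $\gamma_2=1$ (see
\cite[Remark 3.4]{ss15}). Theorem \ref{thm:main} then gives $s<1$ in place of
$s<1/2$.
\end{remark}

We finish by showing that \eqref{eq:L} cannot simply be deleted from Theorem
\ref{thm:main}.

\begin{proposition}\label{prop:atom}
Let $d=1$, $T=2$, $b=0$, $\Gamma(dx)=(1+\cos x)dx$ and
\[
\Lambda(t)=1_{[0,1]}(t)K,\qquad
K=\delta_0-\delta_{\pi/2}-\delta_{-\pi/2}+\tfrac12\delta_\pi .
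\]
Let $\sigma$ equal $1$ on $(-\infty,\ell]$, equal $2$ on $[2\ell,\infty)$, and
be affine on $[\ell,2\ell]$. Then {\rm(A1)}, {\rm(A2)} and {\rm(A4)--(A6)} hold
with $\bar\gamma=2$. Nevertheless $\P(u(2,0)=0)>0$ if $\ell$ is large.
\end{proposition}

\begin{proof}
Here $\mu=\delta_0+\frac12(\delta_1+\delta_{-1})$, the function $\caF K$ is
bounded, and $\caF K(0)\ne0$. This gives (A1), (A2) and (A6) with
$\gamma=\gamma_1=\gamma_2=1$, while (A5) is clear. By \eqref{eq:iso1}, (A4)
holds with $\delta=1$.

The noise has the form $M_t(dy)=W(t,y)dy$, where
$W(t,y)=B^0_t+B^1_t\cos y+B^2_t\sin y$ for independent Brownian motions $B^i$.
By uniqueness, $u$ is $2\pi$-periodic in space. For $j\in\mathbb Z/4\mathbb Z$,
let $u_j$ and $W_j$ be the values of $u$ and $W$ at $j\pi/2$, and put
$Z_j=\sigma(u_j)\in[1,2]$. Equation \eqref{eq:spde} reads
$u_j(t)=X_j(t)-X_j((t-1)_+)$, where
\[
dX_j=Z_j\,dW_j-Z_{j+1}\,dW_{j+1}-Z_{j-1}\,dW_{j-1}+\tfrac12Z_{j+2}\,dW_{j+2}.
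\]
Since $W_0-W_1+W_2-W_3=0$, the quadratic variation of $X_0$ does not grow while
$(Z_0,Z_1,Z_2,Z_3)=(1,1,2,1)$. It therefore suffices to show that, with positive
probability, these values are kept throughout $[1,2]$.

By Girsanov's theorem, there is a probability $\mathbb Q$ equivalent to $\P$
under which $B^0$, $B^1_t+6\ell t$ and $B^2$ are independent Brownian motions.
Under $\mathbb Q$ the drifts are
\[
6\ell\big(\tfrac12Z_2-Z_0\big)\ \text{for }X_0,\qquad
6\ell(Z_0-Z_2)\ \text{for }X_1,X_3,\qquad
6\ell\big(Z_2-\tfrac12Z_0\big)\ \text{for }X_2 .
\]
The four martingale parts have quadratic variations bounded independently of
$\ell$. By Doob's inequality, for large $\ell$ they all stay in
$[-\ell/2,\ell/2]$ up to time $2$ with positive probability. We argue on this
event.

The drift of $X_0$ is nonpositive, so $u_0\le\ell$ and $Z_0=1$ on $[0,2]$. The
drifts of $X_1$ and $X_3$ are then nonpositive as well, so $Z_1=Z_3=1$ on
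$[0,2]$. The drift of $X_2$ is at least $3\ell$, so $u_2\ge2\ell$ and $Z_2=2$ on
$[1,2]$. Hence $u(2,0)=X_0(2)-X_0(1)=0$ almost surely on this event.
\end{proof}

\end{document}
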